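\documentclass{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\scal}{Sc}
\DeclareMathOperator{\two}{II}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Normal curvature after stabilization]{Normal curvature of stabilized manifolds \\is bounded away from $\sqrt3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of any closed manifold with a sphere of sufficiently large dimension embeds in a Euclidean unit ball with normal curvature less than $\sqrt{2.99}$. Thus Gromov's universal bound $\sqrt3$, which is optimal by Petrunin's theorem on tori, ceases to be optimal after stabilization. In particular, normal curvature bounded away from $\sqrt3$ need not restrict the homotopy type in any fixed range of dimensions. The proof warps Gromov's tori over a sphere of symmetric matrices, so that a definite part of their curvature becomes tangential. We also show that, for warped metrics on $T^n\times S^m$, such a gain is possible exactly when $m$ is at least of order $n^2$.
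\end{abstract}
\maketitle

\section{Introduction}

Every closed manifold fits into the closed unit ball $B^q\subset\mathbb R^q$ without bending much. Gromov~\cite{gromov2022, gromov2023} showed that, for large $q$, it has an embedding with normal curvature less than $\sqrt3$. Here the \emph{normal curvature} is the maximum of $\lvert\two(v,v)\rvert$ over all unit tangent vectors, and $\two$ is the second fundamental form. No smaller constant will do: Petrunin~\cite{petrunin2024} proved that any immersion $T^n\looparrowright B^q$ has normal curvature at least $\sqrt{3n/(n+2)}$.

One would like to know what a bound below $\sqrt3$ says about the topology. Petrunin's proof, like its averaged refinement by Raffaelli~\cite{raffaelli2026}, rests on scalar curvature, and so needs the torus to fill the whole manifold. There is evidence, however, that his thresholds detect tori of any codimension. Chodosh and Li~\cite{chodosh2026} proved that, for every $m$, the least normal curvature of $S^1\times S^m$ is $\sqrt{3/2}$, the value for $T^2$. They also constructed immersions of $T^2\times S^m$ with normal curvature $\sqrt{9/5}$, the value for $T^3$, and asked whether these are optimal. More generally, if an immersion of $T^n\times S^m$ induces the product of a flat metric and a round one, then it contains a totally geodesic $T^{n+1}$ and obeys Petrunin's bound for that torus. This suggests the following stable form of his theorem.

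\begin{question}\label{q:stable}
Does the least normal curvature of an immersion of $T^n\times S^m$ into a unit ball tend to $\sqrt3$ as $n\to\infty$, uniformly in $m$?
\end{question}

We show that the answer is no. In fact, one constant smaller than $\sqrt3$ serves for all closed manifolds at once.

\begin{theorem}\label{thm:main}
Let $M$ be a closed $n$-manifold, and let $m\geq 2n^2+n$. Then, for some $q$, there is a smooth embedding $M\times S^m\hookrightarrow\partial B^q$ whose normal curvature in $\mathbb R^q$ is less than $\sqrt{2.99}$. If $M=T^n$, it is enough that $m\geq n(n+1)/2$.
\end{theorem}

To state some consequences, write $\scal(V)=\sum_{i\neq l}\sec(e_i,e_l)$ for the scalar curvature of a tangent plane $V$ with orthonormal basis $e_1,\dots,e_j$. On the standard $T^n\times S^m$, it vanishes on planes of every dimension $j\leq n+1$.

\begin{corollary}\label{cor:main}
\leavevmode
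\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\geq600$ and $m\geq n(n+1)/2$, then $T^n\times S^m$ embeds in a unit ball with smaller normal curvature than any immersion of $T^n$.
\item For every finite connected simplicial complex $Z$ and every $j$, some closed submanifold of a unit ball with normal curvature less than $\sqrt{2.99}$ has a map to $Z$ that induces isomorphisms on $\pi_i$ for all $i\leq j$.
\item For every closed manifold $M$ and all large $m$, the product $M\times S^m$ carries a metric with $\scal(V)>0$ for all tangent planes $V$ of dimension at least $600$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main} is in section~\ref{sec:proof}. Its starting point is Gromov's map $\theta\mapsto e^{i\langle\xi,\theta\rangle}$, where $\xi$ is a Gaussian vector; the number $3$ is the fourth moment of a Gaussian. The acceleration of this map in a direction $u$ is the quadratic polynomial $-\langle\xi,u\rangle^2$. The new idea is to enlarge the manifold so that quadratic polynomials acquire a \emph{tangential} component, which does not count towards normal curvature. To this end we perturb the amplitude of the wave by a quadratic form $y$, and let $y$ range over a sphere. We then tensor with $y$ itself, in the spirit of the tensor products of Chodosh and Li~\cite{chodosh2026}, which leaves enough room to absorb the mixed terms.

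The resulting metric on $T^n\times S^m$ is a family of flat tori over the sphere. In section~\ref{sec:threshold}, we prove that metrics of this kind allow a definite gain over $\sqrt3$ exactly when $m$ is at least of order $n^2$. We do not know whether other metrics allow a smaller sphere. Nor is $2.99$ the best constant; we do not determine the optimal one, and our argument does not decide the case of $T^2\times S^m$.

Question~\ref{q:stable} belongs to Gromov's program on immersions with controlled curvature; see~\cite{gromov2025} for a survey. Topological restrictions for small normal curvature have been obtained by Petrunin~\cite{petrunin2024b}, Chodosh--Li~\cite{chodosh2026}, and Chow--Wan~\cite{chow2026II}. On the intrinsic side, a related use of tori warped over a sphere is due to Xu~\cite{xu2023}. He showed in this way that the obstruction of Brendle, Hirsch, and Johne~\cite{brendle2024} to positive intermediate curvature fails in high dimensions.

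\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We construct a map on $\mathbb R^k\times S^m$, estimate its second derivatives, and then restrict it to a large copy of $M\times S^m$.

Let $\mathcal S_\ell$ be the space of real symmetric $\ell\times\ell$ matrices, with inner product $\langle y,z\rangle=\tr(yz)$. For $k\leq\ell$, we regard $\mathbb R^k$ as a subspace of $\mathbb R^\ell$, and $\mathcal S_k$ as a subspace of $\mathcal S_\ell$. Fix a subspace $W\subset\mathcal S_\ell$ of dimension $m+1$, and let $S^m$ be its unit sphere. We will eventually take $W\supset\mathcal S_k$, but the general case is needed in section~\ref{sec:threshold}.

To stay in finite dimensions, we replace the Gaussian by a finite design, as in~\cite{gromov2022}. There is a finitely supported probability measure $\mu$ on $\mathbb Q^\ell$ whose moments of degree at most $8$ are those of the standard Gaussian measure. Indeed, let $\mathcal P$ be the space of polynomials of degree at most $8$ with zero Gaussian mean. If no such $\mu$ existed, then the origin of $\mathcal P^*$ would lie outside the convex hull of the evaluations at rational points. By separation, some nonzero element of $\mathcal P$ would be nonnegative on $\mathbb Q^\ell$, hence on $\mathbb R^\ell$, which is absurd.

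Write $\E$ for the mean over $\xi$ with respect to $\mu$. For $y\in\mathcal S_\ell$, set
\begin{equation*}
h_y(\xi)=\langle y\xi,\xi\rangle-\tr y .
\end{equation*}
If $u$ is a unit vector and $x=\langle\xi,u\rangle$, then
\begin{equation}\label{eq:moments}
\begin{aligned}
\E h_y&=0, & \E h_yh_z&=2\langle y,z\rangle,\\
\E x^2h_y&=2\langle yu,u\rangle, & \E x^2h_yh_z&=2\langle y,z\rangle+8\langle yu,zu\rangle,\\
\E x^4h_y&=12\langle yu,u\rangle, & \E x^4h_y^2&=6\lvert y\rvert^2+48\lvert yu\rvert^2+24\langle yu,u\rangle^2 .
\end{aligned}
\end{equation}
To check this, we may assume that $\xi$ is Gaussian and that $u$ is the first coordinate vector. Write
\begin{equation}\label{eq:block}
y=\begin{pmatrix}s&p^{T}\\ p&\bar y\end{pmatrix},\qquad
\lvert y\rvert^2=s^2+2\lvert p\rvert^2+\lvert\bar y\rvert^2,\qquad
\lvert yu\rvert^2=s^2+\lvert p\rvert^2 .
\end{equation}
Given $x$, the conditional means of $h_y$ and $h_y^2$ are $s(x^2-1)$ and $s^2(x^2-1)^2+4x^2\lvert p\rvert^2+2\lvert\bar y\rvert^2$. Since $x^2,x^4,x^6,x^8$ have means $1,3,15,105$, the identities~\eqref{eq:moments} follow by integration and polarization.

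We now define the map. Fix $0<b\leq1/200$, and set
\begin{equation*}
\alpha=\sqrt{1-2b},\qquad \beta=\sqrt b,\qquad a=\alpha\beta .
\end{equation*}
We view $L^2(\mu;\mathbb C)$ as a real Euclidean space, with inner product $\operatorname{Re}\E f\bar g$. For $\theta\in\mathbb R^k$ and $y\in S^m$, let
\begin{equation}\label{eq:map}
f(\theta,y)=e^{i\langle\xi,\theta\rangle}(\alpha+\beta h_y),\qquad
X(\theta,y)=y\otimes f(\theta,y)\in W\otimes_{\mathbb R}L^2(\mu;\mathbb C).
\end{equation}
By~\eqref{eq:moments}, we have $\lvert X\rvert^2=\lvert f\rvert^2=\alpha^2+2\beta^2=1$. Since the support of $\mu$ is finite and rational, $X$ is periodic in each coordinate of $\theta$, and so descends to $T^k\times S^m$. Translations in $\theta$ act on the target by isometries, so it suffices to compute at $\theta=0$.

Let $u\in\mathbb R^k$ and $v\in T_yS^m$. Primes will denote derivatives at $\tau=0$ along the curve $\tau\mapsto(\tau u,y(\tau))$, where $y(\tau)$ is the geodesic of $S^m$ through $y$ with velocity $v$. Suppose first that $\lvert u\rvert=1$, and set
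\begin{equation*}
\psi=\alpha+\beta h_y,\qquad s=\langle yu,u\rangle,\qquad r=\lvert yu\rvert^2,\qquad t=\lvert v\rvert^2,\qquad \delta=4as+8br .
\end{equation*}
It follows from~\eqref{eq:block} that
\begin{equation}\label{eq:region}
\lvert s\rvert\leq1,\qquad 0\leq r\leq\frac{1+s^2}{2},
\end{equation}
and in particular $\lvert\delta\rvert<1/3$. By~\eqref{eq:moments},
\begin{equation*}
\E x^2\psi^2=1+\delta,\qquad \E x^4\psi^2=3+6\delta+24bs^2 .
\end{equation*}
Since $y''=-ty$, we have
\begin{equation*}
f'=\beta h_v+ix\psi,\qquad f''=-x^2\psi-t\beta h_y+2i\beta xh_v .
\end{equation*}
Using~\eqref{eq:moments} once more,
\begin{align*}
\lvert f'\rvert^2&=1+\delta+2bt,\\
\lvert f''\rvert^2&=\E x^4\psi^2+2t\beta\,\E x^2\psi h_y+2bt^2+4b\,\E x^2h_v^2\\
&=3+6\delta+24bs^2+(4as+16br+12b)t+32b\lvert vu\rvert^2+2bt^2 .
\end{align*}
For the map $X$ itself,
\begin{equation*}
X'=v\otimes\psi+y\otimes f',\qquad X''=y\otimes(f''-t\psi)+2v\otimes f' .
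\end{equation*}
Here $v\perp y$, and $\lvert f\rvert\equiv1$ gives $\langle f',\psi\rangle=0$ and $\langle f'',\psi\rangle=-\lvert f'\rvert^2$. Hence
\begin{equation}\label{eq:speed}
\lvert X'\rvert^2=t+\lvert f'\rvert^2=1+\delta+(1+2b)t
\end{equation}
and $\lvert X''\rvert^2=t^2+6t\lvert f'\rvert^2+\lvert f''\rvert^2$. Therefore
\begin{equation}\label{eq:defect}
\begin{aligned}
3\lvert X'\rvert^4-\lvert X''\rvert^2&=2t^2+3\lvert f'\rvert^4-\lvert f''\rvert^2\\
&=3\delta^2-24bs^2+(12b\delta-4as-16br)t\\
&\qquad-32b\lvert vu\rvert^2+(2-2b+12b^2)t^2 .
\end{aligned}
\end{equation}
If $u=0$, the same computation gives
\begin{equation}\label{eq:vertical}
\lvert X'\rvert^2=(1+2b)t,\qquad 3\lvert X'\rvert^4-\lvert X''\rvert^2=(2-2b+12b^2)t^2 .
\end{equation}
In particular, $X$ is an immersion.

When $s=r=t=0$, the right-hand side of~\eqref{eq:defect} vanishes, so nothing has been gained yet. The gain comes from the component of $X''$ along the sphere. For $z\in T_yS^m$, let
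\begin{equation*}
X_z=dX(0,z)=z\otimes\psi+y\otimes\beta h_z .
\end{equation*}
Since $z\perp y$, the function $h_z$ is orthogonal to both $h_y$ and $\psi$. Thus $\lvert X_z\rvert^2=(1+2b)\lvert z\rvert^2$, and for $\lvert u\rvert=1$,
\begin{equation*}
\langle X'',X_z\rangle=-\beta\,\E x^2\psi h_z=-2a\langle zu,u\rangle-8b\langle yu,zu\rangle .
\end{equation*}
Let $e$ be the orthogonal projection of $uu^T$ onto $W$. Since $\langle e,y\rangle=s$, we may take
\begin{equation*}
z=e-sy,\qquad\text{so that}\qquad \lvert z\rvert^2=\langle zu,u\rangle=\lvert e\rvert^2-s^2 .
\end{equation*}
The vector $N=X''+2aX_z$ differs from $X''$ by a vector tangent to the sphere factor, and
\begin{equation*}
\lvert N\rvert^2=\lvert X''\rvert^2-4a^2(1-2b)(\lvert e\rvert^2-s^2)-32ab\langle yu,zu\rangle .
\end{equation*}
Set $D=3\lvert X'\rvert^4-\lvert N\rvert^2$. We substitute~\eqref{eq:defect}, and use
\begin{gather*}
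3\delta^2\geq48a^2s^2+192absr,\qquad \lvert vu\rvert^2\leq t,\\
12b\delta-4as-16br\geq-4a(1-12b)s-16br .
\end{gather*}
The result is our basic estimate:
\begin{equation}\label{eq:basic}
\begin{aligned}
D\geq{}&4a^2(1-2b)(\lvert e\rvert^2-s^2)+(48a^2-24b)s^2+32ab\bigl(6sr+\langle yu,zu\rangle\bigr)\\
&-\bigl(4a(1-12b)s+16br+32b\bigr)t+(2-2b)t^2 .
\end{aligned}
\end{equation}

For the rest of this section, we assume that $W\supset\mathcal S_k$ and $b=1/200$. Then $e=uu^T$, so $\lvert e\rvert=1$ and $\langle yu,zu\rangle=s(1-r)$. Moreover, $a^2=0.00495$ and $0.0703<a<0.0704$. Hence~\eqref{eq:basic} and~\eqref{eq:speed} give
\begin{align*}
1000D&\geq19.6+97s^2+160as(1+5r)-(3760as+80r+160)t+1990t^2,\\
\lvert X'\rvert^2&=1+4as+0.04r+1.01t .
\end{align*}
We claim that $1000D>10\lvert X'\rvert^4$. Let $w=\lvert s\rvert$, and recall from~\eqref{eq:region} that $r\leq(1+w^2)/2\leq(1+w)/2$.

If $s\geq0$, then $\lvert X'\rvert^2\leq1.02+0.302w+1.01t$, and
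\begin{align*}
1000D&\geq19.6+97w^2-(200+305w)t+1990t^2,\\
10\lvert X'\rvert^4&\leq10.5+7w+w^2+(21+7w)t+11t^2 .
\end{align*}
Subtracting and minimizing over $t$, we get
\begin{equation*}
1000D-10\lvert X'\rvert^4\geq9.1-7w+96w^2-\frac{(221+312w)^2}{7916}\geq2.9-25w+60w^2 .
\end{equation*}

If $s\leq0$, then $\lvert X'\rvert^2\leq1.02-0.26w+1.01t$, and
\begin{equation*}
160as(1+5r)\geq-11.27w(3.5+2.5w^2)\geq-40w-29w^2 .
\end{equation*}
Hence
\begin{align*}
1000D&\geq19.6-40w+68w^2-(200-224w)t+1990t^2,\\
10\lvert X'\rvert^4&\leq10.5-5w+w^2+21t+11t^2 ,
\end{align*}
and as before,
\begin{equation*}
1000D-10\lvert X'\rvert^4\geq9.1-35w+67w^2-\frac{(221-224w)^2}{7916}\geq2.9-25w+60w^2 .
\end{equation*}

The polynomial $2.9-25w+60w^2$ has discriminant $-71$, so the claim holds in both cases. In other words, $\lvert N\rvert^2<2.99\lvert X'\rvert^4$. For $u=0$ and $v\neq0$, it follows from~\eqref{eq:vertical} that $\lvert X''\rvert^2<2.99\lvert X'\rvert^4$. By homogeneity in $(u,v)$ and compactness, there is therefore a constant $c<\sqrt{2.99}$ such that
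\begin{equation}\label{eq:key}
\min_{z\in T_yS^m}\lvert X''-X_z\rvert\leq c\,\lvert X'\rvert^2\qquad\text{for all }y,u,v .
\end{equation}

We can now finish the proof. The second fundamental form of $X$ in the direction $(u,v)$ is the normal component of $X''$. By~\eqref{eq:key}, the immersion of $T^k\times S^m$ defined by $X$ has normal curvature at most $c$. A subspace $W\supset\mathcal S_k$ of dimension $m+1$ exists, for a suitable $\ell$, whenever $m\geq k(k+1)/2$. Taking $k=n$ gives the required immersion when $M=T^n$.

For a general $M$, take $k=2n$, so that $k(k+1)/2=2n^2+n$. Choose a Whitney embedding $\iota\colon M\to\mathbb R^k$, and for $L>0$ define
\begin{equation*}
X_L(p,y)=X(L\iota(p),y),\qquad (p,y)\in M\times S^m .
\end{equation*}
Let $\theta(\tau)$ be a geodesic of the submanifold $L\iota(M)$, with initial velocity $u$. Then $\lvert\theta''(0)\rvert\leq C\lvert u\rvert^2/L$, where $C$ is the normal curvature of $\iota$. The acceleration of the curve $X(\theta(\tau),y(\tau))$ is $X''+dX(\theta''(0),0)$, and the vectors $X_z$ are still tangent to $X_L$. Moreover, by~\eqref{eq:speed} and the bound $\lvert\delta\rvert<1/3$,
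\begin{equation*}
\lvert dX(\theta''(0),0)\rvert\leq2\lvert\theta''(0)\rvert\leq\frac{2C}{L}\lvert u\rvert^2\leq\frac{3C}{L}\lvert X'\rvert^2 .
\end{equation*}
Hence $X_L$ has normal curvature at most $c+3C/L$, which is less than $\sqrt{2.99}$ for large $L$.

In both cases we have an immersion $X_0$ of $M\times S^m$ into a unit sphere, with normal curvature less than $\sqrt{2.99}$. Let $X_1$ be any embedding of $M\times S^m$ into a unit sphere. For $0<\varepsilon<1$, the map $(\sqrt{1-\varepsilon^2}\,X_0,\varepsilon X_1)$ is an embedding into a unit sphere, and its normal curvature tends to that of $X_0$ as $\varepsilon\to0$. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
Part (a) follows from Petrunin's bound, since $3n/(n+2)>2.99$ for $n\geq600$.

For (b), realize $Z$ as a polyhedron in $\mathbb R^k$, with $k\geq\dim Z+j+3$, and let $M$ be the boundary of a smooth regular neighborhood of $Z$. By general position, the retraction $M\to Z$ induces isomorphisms on $\pi_i$ for $i\leq j$. The same holds for the projection $M\times S^m\to M$ when $m>j$, and Theorem~\ref{thm:main} applies.

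For (c), we use the metric induced by the embedding in Theorem~\ref{thm:main}. Let $V$ be a tangent plane of dimension $j$, let $H_V$ be the trace of $\two$ on $V$, and let $\kappa_V$ be the mean of $\lvert\two(v,v)\rvert^2$ over the unit sphere of $V$. Recall that, for any vector-valued symmetric bilinear form $B$ on $\mathbb R^j$, the mean of $\lvert B(v,v)\rvert^2$ over unit vectors is
\begin{equation}\label{eq:average}
\frac{2\lvert B\rvert^2+\lvert\tr B\rvert^2}{j(j+2)} .
\end{equation}
Together with the Gauss equation, this yields Petrunin's formula~\cite{petrunin2024} on $V$:
\begin{equation*}
\scal(V)=\frac32\lvert H_V\rvert^2-\frac{j(j+2)}2\kappa_V .
\end{equation*}
Since the image lies in the unit sphere, $\lvert H_V\rvert\geq j$. Hence $2\scal(V)>j\bigl(3j-2.99(j+2)\bigr)$, which is positive for $j\geq600$.
\end{proof}

\section{The $m\sim n^2$ threshold}\label{sec:threshold}

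We now show that the quadratic size of the sphere is forced by the form of the metric. Let $Y$ be a closed manifold. We call a metric on $T^n\times Y$ \emph{warped} if it equals $G_y+g_Y$, where $g_Y$ is a metric on $Y$, and $G_y$ is a translation-invariant metric on $T^n$ depending smoothly on $y\in Y$. The map~\eqref{eq:map} induces such a metric: at $\theta=0$, its derivatives along the torus are purely imaginary, while those along the sphere are real, with $\lvert X_z\rvert^2=(1+2b)\lvert z\rvert^2$.

\begin{proposition}\label{prop:threshold}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $Y$ be a closed $m$-manifold. If an immersion $T^n\times Y\looparrowright B^q$ induces a warped metric, then its normal curvature $c$ satisfies
\begin{equation*}
c^2\geq\frac{3n-5\sqrt m}{n+2}.
\end{equation*}
\item For every $\rho>0$ there is $\eta>0$ with the following property. If $n\geq2/\rho$ and $m\geq\rho n^2$, then some immersion of $T^n\times S^m$ into a unit ball induces a warped metric and has normal curvature at most $\sqrt{3-\eta}$.
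\end{enumerate}
\end{proposition}

Thus, among warped metrics, the conclusion of Question~\ref{q:stable} holds along a sequence with $n\to\infty$ if $m/n^2\to0$, and fails if $m/n^2$ stays bounded away from zero. Note that (i) assumes no symmetry of the immersion itself. Its proof uses the following standard consequence of Riccati comparison.

\begin{lemma}\label{lem:riccati}
Suppose that a warped metric on $T^n\times Y$ has sectional curvature at least $-K^2$, where $K\geq0$. Then the second fundamental form $A$ of each torus $T^n\times\{y\}$ in $T^n\times Y$ satisfies $\lvert A(u,u)\rvert\leq K$ for all unit vectors $u$.
\end{lemma}

\begin{proof}
Each slice $\{\theta\}\times Y$ is fixed by an isometric reflection of the torus factor, and is therefore totally geodesic. Let $\gamma\colon\mathbb R\to\{\theta\}\times Y$ be a unit-speed geodesic. The tangent spaces of the tori form a parallel bundle along $\gamma$. Define an endomorphism $P$ of this bundle by $P\partial_i=\nabla_{\gamma'}\partial_i$, where the $\partial_i$ are the coordinate fields of $T^n$. Then $\langle Pu,\tilde u\rangle=-\langle A(u,\tilde u),\gamma'\rangle$, so $P$ is symmetric. Since the $\partial_i$ are Killing fields, they are Jacobi fields along $\gamma$, and
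\begin{equation*}
P'+P^2+R(\,\cdot\,,\gamma')\gamma'=0 .
\end{equation*}
For a parallel unit field $u$ tangent to the tori, the function $\lambda=\langle Pu,u\rangle$ thus satisfies $\lambda'\leq K^2-\lambda^2$. If $\lambda(0)<-K$, it blows up at a positive time, and if $\lambda(0)>K$, at a negative time. As $\lambda$ is smooth on $\mathbb R$, we conclude that $\lvert\lambda(0)\rvert\leq K$. The initial values of $u$ and $\gamma'$ are arbitrary, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:threshold}}]
We begin with (i), where we may assume that $c\leq\sqrt3$. Let $X$ denote the immersion. By polarization, $\lvert\two(u,v)\rvert\leq c$ for orthonormal $u,v$. The Gauss equation then shows that the sectional curvature is at least $-2c^2$, and Lemma~\ref{lem:riccati} gives
\begin{equation}\label{eq:A}
\lvert A(u,u)\rvert^2\leq2c^2\lvert u\rvert^4 .
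\end{equation}

Choose $y\in Y$ so that the torus $T=T^n\times\{y\}$ has least volume; then $\tr A=0$ on $T$. We identify $T$ isometrically with a quotient of the Euclidean space $\mathbb R^n$, and expand
\begin{equation*}
X|_T=\sum_\xi X_\xi\,e^{i\langle\xi,\theta\rangle},\qquad w_\xi=\lvert X_\xi\rvert^2,\qquad \Lambda=\sum_\xi w_\xi\lvert\xi\rvert^4 .
\end{equation*}
Since $X|_T$ is an isometric immersion into the unit ball, $\sum w_\xi\leq1$ and $\sum w_\xi\lvert\xi\rvert^2=n$. By the Cauchy--Schwarz inequality, $\Lambda\geq n^2$.

Let $B=\nabla^2(X|_T)$ be the second fundamental form of $T$ in $\mathbb R^q$. By Parseval's identity, both $\lvert B\rvert^2$ and $\lvert\tr B\rvert^2$ have mean $\Lambda$ over $T$. For a unit vector $u$ tangent to $T$,
\begin{equation*}
\lvert B(u,u)\rvert^2=\lvert\two(u,u)\rvert^2+\lvert A(u,u)\rvert^2\leq c^2+\lvert A(u,u)\rvert^2 .
\end{equation*}
Averaging over $u$ by means of~\eqref{eq:average}, and then over $T$, we obtain
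\begin{equation}\label{eq:lambda}
n(n+2)c^2\geq3\Lambda-2\lvert A\rvert^2 .
\end{equation}

It remains to bound $\lvert A\rvert^2$, and this is where the dimension of $Y$ enters. Let $v_1,\dots,v_m$ be an orthonormal basis of $T_yY$. The symmetric matrices $A^l=\langle A,v_l\rangle=\langle B,dX(v_l)\rangle$ are constant on $T$. At every point of $T$,
\begin{equation*}
\lvert A^l\rvert^2=\Bigl\langle\sum_{i,j}A^l_{ij}B_{ij},\,dX(v_l)\Bigr\rangle\leq\Bigl\lvert\sum_{i,j}A^l_{ij}\,\partial_i\partial_jX\Bigr\rvert .
\end{equation*}
Squaring and averaging over $T$ gives $\lvert A^l\rvert^4\leq\sum_\xi w_\xi A^l(\xi,\xi)^2$. Hence, by~\eqref{eq:A},
\begin{equation*}
\lvert A\rvert^4\leq m\sum_l\lvert A^l\rvert^4\leq m\sum_\xi w_\xi\lvert A(\xi,\xi)\rvert^2\leq2c^2m\Lambda\leq6m\Lambda .
\end{equation*}
Substituting into~\eqref{eq:lambda}, we find
\begin{equation*}
n(n+2)c^2\geq\sqrt\Lambda\,\bigl(3\sqrt\Lambda-5\sqrt m\bigr).
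\end{equation*}
If $3n\leq5\sqrt m$, there is nothing to prove. Otherwise the right-hand side is at least $n(3n-5\sqrt m)$, and (i) follows.

For (ii), we return to the map~\eqref{eq:map}, with $k=n$. Fix an integer $j\geq1/\rho$, and split the coordinates of $\mathbb R^n$ into at most $j$ blocks, each of size at most $n/j+1$. The symmetric matrices that are block diagonal for this splitting form a space of dimension at most $n^2/(2j)+n\leq\rho n^2$. We may therefore choose $W$, of dimension $m+1$, to contain them. If a unit vector $u$ has components $u_i$ in the blocks, then the projection $e$ of $uu^T$ onto $W$ satisfies
\begin{equation*}
\lvert e\rvert^2\geq\sum_i\lvert u_i\rvert^4\geq\frac1j .
\end{equation*}

In~\eqref{eq:basic}, the quantities $\lvert s\rvert$, $r$, and $\lvert\langle yu,zu\rangle\rvert$ are at most $1$, while $\lvert e\rvert^2-s^2\geq0$. Since $a^2=b(1-2b)$ and $b\leq1/200$, it follows that
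\begin{equation*}
D\geq3b\lvert e\rvert^2+20bs^2-224b^{3/2}-(4\sqrt b\,\lvert s\rvert+48b)t+1.99t^2 .
\end{equation*}
Now $4\sqrt b\,\lvert s\rvert t\leq20bs^2+t^2/5$ and $48bt\leq1152b^2+t^2/2$. If $b$ is small enough, depending only on $j$, we get
\begin{equation*}
D\geq\frac{3b}j-224b^{3/2}-1152b^2+t^2\geq\frac{2b}j+t^2\geq\frac bj(1+t)^2\geq\frac b{4j}\lvert X'\rvert^4 ,
\end{equation*}
where the last step uses~\eqref{eq:speed}. The directions with $u=0$ are covered by~\eqref{eq:vertical}. Hence the normal curvature of $X$ is at most $\sqrt{3-\eta}$, with $\eta=b/(4j)$, and the proof is complete.
\end{proof}

\end{document}
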